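\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}
\title{A central limit theorem for the Euler method for stochastic heat equations with measurable and distributional drifts}
\author{Claude}
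\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the explicit Euler finite difference scheme for systems of stochastic heat equations driven by multiplicative space-time white noise with an elliptic coefficient. The drift is either bounded and measurable, or a distribution of H\"older--Besov regularity $\alpha>-1$, which the scheme mollifies. In both cases we prove that the strong error has order exactly $1/2$ in the spatial mesh, as it does for smooth drifts, and we identify the limit law of the rescaled error. The limit is the sum of a conditionally Gaussian term living at the lattice scale and a continuous field. This field solves a linear equation with a distributional potential, forced by a new independent white noise. The proofs rest on local Wiener chaos expansions and use neither a Zvonkin transformation, nor Girsanov's theorem, nor a comparison principle.
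\end{abstract}

\section{Introduction}

We study the error of the Euler method for the system
\begin{equation}\label{she}
\partial_tu=\Delta u+b(u)+\sigma(u)\xi\quad\text{on }Q:=[0,1]\times\T,\qquad u(0,\cdot)=\psi .
\end{equation}
Here $\T=\R/\Z$, the field $u$ takes values in $\R^d$, and $\psi$ is deterministic. The noise $\xi$ is an $\R^d$-valued space-time white noise with respect to a filtration $(\cF_t)_{t\in[0,1]}$. Fix $c\in(0,1/2)$, and for $n\ge2$ put $h=1/n$ and $\tau=ch^2$. On the grid with steps $\tau$ and $h$, the scheme starts from $\psi$ and is given by
\begin{equation}\label{EM}
\begin{aligned}
u^n(t+\tau,x)={}&u^n(t,x)+c\big(u^n(t,x+h)-2u^n(t,x)+u^n(t,x-h)\big)\\
&+\tau b^n(u^n(t,x))+h^{-1}\sigma(u^n(t,x))\,\xi\big([t,t+\tau)\times[x,x+h)\big).
\end{aligned}
\end{equation}
We take $b^n=b$ if $b$ is a bounded function, and a mollification of $b$ otherwise.

For stochastic differential equations (SDEs) with differentiable coefficients, the rescaled Euler error converges in law to the solution of the linearised equation, forced by an independent noise \cite{KP,JP}. See \cite{PQS} for scalar equations with locally Lipschitz coefficients. Dareiotis, Gerencs\'er and L\^e \cite{DGL} showed that with elliptic noise any positive H\"older or Sobolev regularity of the drift is enough. They interpret the term containing $\nabla b$ by Young integration or by a Zvonkin transformation, and they point to bounded measurable drifts as a difficult endpoint.

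For \eqref{she} with irregular drift, even the order of the error is not settled. In the scalar case the equation is well posed for bounded measurable $b$ \cite{BGP}. It is also well posed for $b\in C^\alpha$ with $\alpha>-1$, by \cite{ABLM} for additive noise and by \cite{DHL} for multiplicative noise. On the numerical side, the closest results are the following.
\begin{itemize}
\item Gy\"ongy \cite{Gy1,Gy2} proved order $1/2$ in $h$ for Lipschitz coefficients, and convergence in probability, without a rate, for measurable drifts. By \cite{DaG}, order $1/2$ cannot be improved by a method using the same noise increments, even for linear equations.
\item Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} proved order $1/2-\eps$ for bounded measurable $b$ and additive noise.
\item Gouden\`ege, Haress and Richard \cite{GHR} treated distributional $b$ and additive noise, with an order that deteriorates with the regularity of $b$.
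\end{itemize}
Limit laws for the error are known for regular coefficients in related settings, such as Volterra equations \cite{FU} and exponential integrators with additive noise \cite{HJWY}.

We show that the irregularity of the drift costs nothing. For multiplicative noise, for systems, and for all drifts that are bounded or belong to $C^\alpha$ with $\alpha>-1$, the order is exactly $1/2$. Moreover, at grid points approaching distinct points $z_1,\dots,z_m$, the error $\sqrt n(u-u^n)$ converges in law to
\[
V(z_i)+\gamma_0\,\sigma(u(z_i))\,\cN_i,\qquad i=1,\dots,m.
\]
The $\cN_i$ are independent standard Gaussian vectors, and $V$ solves
\begin{equation}\label{eqV}
\partial_tV^{(l)}=\Delta V^{(l)}+\partial_jb^{(l)}(u)V^{(j)}+\partial_j\sigma^{(l,i)}(u)V^{(j)}\xi^{(i)}
+\gamma_1\big(\partial_j\sigma^{(l,i)}\sigma^{(j,k)}\big)(u)\,W^{(k,i)}
\end{equation}
with $V(0,\cdot)=0$. Repeated indices are summed, $W$ is a new $\R^{d\times d}$-valued white noise, and $\gamma_0,\gamma_1>0$ depend only on $c$. To our knowledge, no rate was known for non-constant $\sigma$ and general bounded $b$, and the limit theorem is new even for smooth coefficients.

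Neither method of \cite{DGL} is at our disposal. Scaling suggests that $\nabla b(u)$ has parabolic regularity $(\alpha-1)/2$, while $V$ has regularity just below $1/2$. Their product is then of Young type only for $\alpha>0$. We also know of no usable Zvonkin transformation in this setting.

Instead we split $b$ into frequencies. A component of frequency $N$ is averaged out by the solution in a time of about $N^{-4}$. On a slightly longer window, the solution and the error are both close to quadratic polynomials of the noise. A polynomial is almost uncorrelated with a rapidly oscillating function of a non-degenerate Gaussian vector. This gains almost two powers of $N$, which is what $\nabla b\in C^{\alpha-1}$ requires when $\alpha>-1$.

Local Gaussian approximation goes back to the work on densities in \cite{FP,DR,Ro}. Lemma \ref{lem:mart} is a single-scale form of the martingale decomposition behind stochastic sewing \cite{Le}. The notion of solution is modelled on \cite{ABLM,DHL}, and the final compactness argument follows the outline of \cite{DGL}.

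\subsection{Notation}
Points of $Q$ are written $z=(t,x)$ and $z'=(r,y)$, and $|x-y|$ is the distance on $\T$. Random fields are jointly measurable and adapted, and $F_t=F(t,\cdot)$. We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, $\E_s=\E(\cdot\,|\cF_s)$, and $\|X\|_{p|s}=(\E_s|X|^p)^{1/p}$. The supremum norm is $\|\cdot\|_\infty$.

Let $P_t$ be the semigroup of $\Delta$ on $\T$. Let $G(z,z')$ be the kernel of $P_{t-r}$ if $r<t$, and zero otherwise. For a kernel $\Gamma$ we set
\[
\Gamma_s[f](z)=\int_{(s,t)\times\T}\Gamma(z,z')f(z')\,dz',\qquad
\Gamma_s[g\xi](z)=\int_{(s,t)\times\T}\Gamma(z,z')g(z')\,\xi(dz'),
\]
and we omit the subscript when $s=0$. The second integral is that of Walsh \cite{Wa}. For a field $F$ with $F_0=0$, put
\[
[F]_p=\sup_{s<t,\,x}(t-s)^{-1/2}\|F_t(x)-P_{t-s}F_s(x)\|_p .
\]
If $F=G[f]$, the increment in this formula equals $G_s[f](t,x)$.

For $\beta>0$, $C^\beta$ is the usual space of bounded H\"older functions. As in \cite{DGL}, $C^2$ consists of bounded functions with a bounded Lipschitz derivative. The letters $M,N$ always range over $\{1,2,4,\dots\}$. Fix a smooth radial function $\chi$ on $\R^d$, equal to $1$ on $\{|\omega|\le1\}$ and to $0$ on $\{|\omega|\ge2\}$. Let $S_N$ be the Fourier multiplier with symbol $\chi(\cdot/N)$. For a distribution $f$ on $\R^d$, put $f_1=S_1f$ and $f_N=S_Nf-S_{N/2}f$ for $N\ge2$. For $\beta<0$ we use the norm $\|f\|_{C^\beta}=\sup_NN^\beta\|f_N\|_\infty$. Bernstein's inequalities \cite[Lemma 2.1]{BCD} are used without mention. Constants in $\les$ never depend on $n$, on $M,N$, or on space-time points, unless we say so.

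\section{Formulation and main results}

\begin{assumption}\label{asn:sigma}
We have $\sigma\in C^2(\R^d;\R^{d\times d})$, and there is $\lambda>0$ with $|\sigma^*(a)e|\ge\lambda|e|$ for all $a,e\in\R^d$. Moreover, $\psi\in C^\beta(\T;\R^d)$ for some $\beta>1/2$.
\end{assumption}

\begin{assumption}\label{asn:b}
One of the following holds.
\begin{enumerate}[(A)]
\item The drift $b:\R^d\to\R^d$ is bounded and measurable, and $b^n=b$.
\item We have $b\in C^\alpha(\R^d;\R^d)$ for some $\alpha\in(-1,0)$, and $b^n$ is the convolution of $b$ with the centred Gaussian density of covariance $I/n$.
\end{enumerate}
\end{assumption}

In both cases there are $\delta\in(0,1/2)$ and $L<\infty$ such that, for all $n$,
\begin{gather}
\|\psi\|_{C^{1/2+\delta}}+\|b\|_{C^{-1+\delta}}+\|b^n\|_{C^{-1+\delta}}\le L,\qquad \|b^n\|_\infty\le Ln^{(1-\delta)/2},\label{b1}\\
\|b-b^n\|_{C^{-2+\delta/2}}\le Ln^{-1/2-\delta/4}.\label{b2}
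\end{gather}
In case (B), \eqref{b2} follows from $\|(b-b^n)_N\|_\infty\les(1\wedge N^2/n)\|b_N\|_\infty$. Only \eqref{b1} and \eqref{b2} are used below, so other mollifications are allowed too. Put $\Psi(t,x)=P_t\psi(x)$.

\begin{definition}\label{def:sol}
A solution of \eqref{she} is a continuous field of the form $u=\Psi+K+G[\sigma(u)\xi]$, where $K_0=0$ and
\begin{enumerate}[(i)]
\item for some constant $\Lambda$ and all $s<t$ and $x$, almost surely
$\|K_t(x)-P_{t-s}K_s(x)\|_{4|s}\le\Lambda(t-s)^{3/4}$;
\item $G[S_Mb(u)](z)\to K(z)$ in probability as $M\to\infty$, for every $z$.
\end{enumerate}
\end{definition}

We extend $u^n$ to $Q$ by making it constant on the cells $[t,t+\tau)\times[x,x+h)$ of the grid.

\begin{theorem}\label{thm:rate}
Let Assumptions \ref{asn:sigma} and \ref{asn:b} hold. Then \eqref{she} has a unique solution $u$. In case (A), it is the unique continuous mild solution in the usual sense. For every $p\ge1$ there is $C=C(p,d,c,\delta,L,\lambda,\|\sigma\|_{C^2})$ such that
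\[
\sup_{z\in Q}\|u(z)-u^n(z)\|_p\le Cn^{-1/2}\qquad\text{for all }n\ge2.
\]
\end{theorem}

Next we give a meaning to \eqref{eqV}, with the contractions of indices indicated there.

\begin{definition}\label{def:V}
Let $(\xi,W)$ be an $\R^d\times\R^{d\times d}$-valued white noise with respect to a filtration, and let $u$ solve \eqref{she}. A solution of \eqref{eqV} is a continuous field $V$, with $V_0=0$ and $\sup_z\|V(z)\|_4<\infty$, such that
\[
H:=V-G[(\nabla\sigma(u)V)\xi]-\gamma_1G[(\nabla\sigma\,\sigma)(u)W]
\]
satisfies $\big[H-G[\nabla S_Mb(u)V]\big]_4\to0$ as $M\to\infty$.
\end{definition}

Let $\tilde V^M$ be the mild solution of \eqref{eqV} with $\nabla b(u)$ replaced by $\nabla S_Mb(u)$. This is a linear equation with bounded coefficients, solved by Picard iteration.

\begin{theorem}\label{thm:V}
Let Assumptions \ref{asn:sigma} and \ref{asn:b} hold. Then \eqref{eqV} has a solution on some probability space, and every solution satisfies $\sup_z\|V(z)-\tilde V^M(z)\|_4\to0$. In particular, $V$ is pathwise unique and is a measurable function of $(\xi,W)$, and the law of $(u,V,\xi,W)$ is unique.
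\end{theorem}

To define $\gamma_0$ and $\gamma_1$, consider the random walk on $\Z$ with steps $\pm1$, each of probability $c$, and $0$ otherwise. Let $\pi_k$ be its law after $k$ steps, with $\pi_k=0$ for $k<0$. Let $\mathsf p_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. For $z,z'\in\R^2$ put
\[
\mathsf G(z,z')=\mathsf p_{t-r}(x-y)\mathbf 1_{r<t},\qquad
\mathsf G^1(z,z')=\pi_{\lfloor t/c\rfloor-\lfloor r/c\rfloor-1}(\lfloor x\rfloor-\lfloor y\rfloor),
\]
and
\[
v(z)=\int_{\R^2}|\mathsf G(z,z')-\mathsf G^1(z,z')|^2dz',\qquad
\gamma_0^2=v(0,0),\qquad\gamma_1^2=\frac1c\int_0^c\!\!\int_0^1v(t,x)\,dx\,dt .
\]
The function $v$ is positive and $c\Z\times\Z$-periodic. It is bounded by Lemma \ref{lem:kernel}.

We have $G(z,z')=\sum_{j\in\Z}n\,\mathsf G((n^2t,nx),(n^2r,n(y+j)))$. Define $G^n$ by the same formula with $\mathsf G^1$ in place of $\mathsf G$. Iterating \eqref{EM} gives
\begin{equation}\label{mildn}
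u^n=\Psi^n+G^n[b^n(u^n)]+G^n[\sigma(u^n)\xi],
\end{equation}
where $\Psi^n(z)=\sum_m\pi_{\lfloor t/\tau\rfloor}(m)\psi(h\lfloor x/h\rfloor-hm)$. Finally, set
\[
\eta^n=\sqrt n\,(G-G^n)[\xi],\qquad W^n(dz)=\gamma_1^{-1}\eta^n(z)\otimes\xi(dz).
\]
The Gaussian field $\eta^n$ is the rescaled error for the equation with $b=0$, $\sigma=I$ and $\psi=0$. We identify $\xi$, $W^n$ and $W$ with their integrals over the rectangles $[0,t]\times[0,x]$, which are continuous functions on $[0,1]^2$. Spaces of continuous functions carry the uniform topology.

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{asn:sigma} and \ref{asn:b} hold. There are continuous fields $V^n$ such that, for every $p\ge1$,
\begin{equation}\label{expansion}
\sup_{z\in Q}\big\|\sqrt n\,(u-u^n)(z)-V^n(z)-\sigma(u(z))\eta^n(z)\big\|_p\to0,
\end{equation}
and such that the following holds. If $z_1,\dots,z_m\in(0,1]\times\T$ are distinct and $z_i^n\to z_i$ are grid points, then
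\[
\big(u,V^n,\xi,W^n,(\eta^n(z^n_i))_{i\le m}\big)\Longrightarrow\big(u,V,\xi,W,(\gamma_0\cN_i)_{i\le m}\big).
\]
Here $V$ solves \eqref{eqV}, and the $\cN_i$ are independent standard Gaussian vectors in $\R^d$, independent of $(u,V,\xi,W)$. In particular, jointly with $(u,\xi)$ and for every bounded measurable $\phi$,
\begin{align}
\big(\sqrt n\,(u-u^n)(z_i^n)\big)_{i\le m}&\Longrightarrow\big(V(z_i)+\gamma_0\sigma(u(z_i))\cN_i\big)_{i\le m},\label{pointwise}\\
\sqrt n\int_Q\phi\,(u-u^n)\,dz&\Longrightarrow\int_Q\phi\,V\,dz.\label{tested}
\end{align}
\end{theorem}

\begin{remark}
The order $1/2$ is exact for every admissible choice of coefficients. Indeed, Theorem \ref{thm:rate} gives uniform integrability, so \eqref{pointwise} implies
\[
n\,\E|(u-u^n)(z_1^n)|^2\to\E|V(z_1)|^2+\gamma_0^2\,\E\operatorname{tr}(\sigma\sigma^*)(u(z_1))\ge d\lambda^2\gamma_0^2>0.
\]
If $\sigma$ is constant, then $V=0$ and the limit law does not depend on the drift.
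\end{remark}

\begin{remark}
We do not claim that the range $\alpha>-1$ is optimal, and Dirac drifts are not covered. The proof uses that the solution is rougher in time than Brownian motion. It therefore does not address the endpoint question for SDEs raised in \cite{DGL}.
\end{remark}

\section{Quadrature estimates}

In this section and the next, Assumption \ref{asn:sigma} and \eqref{b1} are in force. We attach to each frequency the time scale
\[
\ell_N=N^{-4+\delta/4},\qquad\text{so that}\qquad N\ell_N^{1/4}=N^{\delta/16}.
\]
Let $C_*$ be the constant of Lemma \ref{lem:kernel}. We may assume that $n$ is large, since for bounded $n$ all moments of $u^n$ are trivially bounded. Let $N_*=N_*(n)$ be the largest $N$ with $\ell_N\ge C_*h^2$. Then
\begin{equation}\label{Nstar}
N_*\gtrsim n^{1/2+\delta/32}.
\end{equation}

\begin{lemma}\label{lem:mart}
Let $p\ge2$, $\ell\in(0,1]$ and $s<t$. Let $\phi$ be deterministic with $\int_\T|\phi(r,y)|dy\le1$ for all $r$. For every field $f$,
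\[
\Big\|\int_{(s,t)\times\T}\phi f\,dz'\Big\|_p\les\min\{t-s,\sqrt{(t-s)\ell}\}\sup_{r\le t,\,y}\|f(z')\|_p+(t-s)\sup_{\ell\le r\le t,\,y}\|\E_{r-\ell}f(z')\|_p .
\]
If the norms on the right are replaced by essential suprema, the bound holds almost surely for the norm $\|\cdot\|_{p|s}$.
\end{lemma}

\begin{proof}
Put $a(r)=\mathbf 1_{r\le t}\int\phi(r,y)f(r,y)dy$. The integral of $a$ over $(s,s+\ell)$ is estimated trivially. The rest equals $\int_s^{s+\ell}\sum_{k\ge1}a(r+k\ell)\,dr$, and the sum has at most $(t-s)/\ell$ nonzero terms. For fixed $r$, the variables $a(r+k\ell)-\E_{r+(k-1)\ell}\,a(r+k\ell)$ are martingale differences. By the Burkholder and Minkowski inequalities, their sum has norm $\les\sqrt{(t-s)/\ell}\,\sup\|f\|_p$. Estimate the conditional expectations term by term and integrate in $r$. For the last claim, apply this argument under $\mathbf P(\cdot\,|A)$ with $A\in\cF_s$.
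\end{proof}

\begin{lemma}\label{lem:osc}
Let $X$ be an $\R^d$-valued affine function of a white noise, with covariance at least $\varrho^2I$. Let $\Pi$ belong to the sum of the Wiener chaoses of order at most $4$. Let $f$ be bounded and measurable, with Fourier transform vanishing on $\{|\omega|<N/2\}$. Then, for every integer $m\ge1$,
\[
|\E[f(X)\Pi]|\le C(m,d)\,(N\varrho)^{-2m}\|f\|_\infty\|\Pi\|_2 .
\]
\end{lemma}

\begin{proof}
Write $X=a+A\cN$, where $\cN$ is standard Gaussian with density $g$, and $A\ge\varrho I$ is symmetric. The variable $\Pi$ is orthogonal to the Hermite polynomials in $\cN$ of degree above $4$. Hence $\E(\Pi|\cN)=q(\cN)$, where $q$ is a polynomial of degree at most $4$ and $\|q(\cN)\|_2\le\|\Pi\|_2$. Thus $\E[f(X)\Pi]=\int f\Phi$ with $\Phi=(qg)(A^{-1}(\cdot-a))/\det A$.

Summing over frequency blocks, we can write $f=\Delta^m\tilde f$ with $\|\tilde f\|_\infty\les N^{-2m}\|f\|_\infty$. Since all norms on polynomials of degree at most $4$ are equivalent, $\|\Delta^m\Phi\|_{L_1}\les\varrho^{-2m}\|\Pi\|_2$. Integration by parts gives the claim.
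\end{proof}

\subsection{Local expansions}
Let $\cH^k_s$ be the closed subspace of $L_2(\Omega)$ spanned by products $\zeta\Pi$. Here $\zeta$ is bounded and $\cF_s$-measurable, and $\Pi$ is a polynomial of degree at most $k$ in Wiener integrals of $\xi$ over $(s,1]\times\T$. Let $J^k_s$ be the orthogonal projection onto $\cH^k_s$, acting componentwise, and put
\[
R^k_s(X)=\|X-J^k_sX\|_{2|s}.
\]
The subspace is invariant under multiplication by bounded $\cF_s$-measurable variables and under $\E_r$ for $r\ge s$. So $J^k_s$ commutes with these operators. Consequently $R^k_s(X)$ is the least conditional distance from $X$ to $\cH^k_s$, we have $\|J^k_sX\|_{2|s}\le\|X\|_{2|s}$, and $J^k_s$ preserves adaptedness after time $s$. The stochastic integral over $(s,t)\times\T$ of an $\cH^k_s$-valued field lies in $\cH^{k+1}_s$. By It\^o's isometry,
\begin{equation}\label{Rint}
R^{k+1}_s\big(\Gamma[g\xi](z)\big)^2\le\int_{(s,t)\times\T}\Gamma(z,z')^2\,R^k_s(g(z'))^2\,dz'.
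\end{equation}
The noise after time $s$ is independent of $\cF_s$. Hence Lemma \ref{lem:osc} can be applied conditionally on $\cF_s$, with $\Pi\in\cH^4_s$.

Below, $(w,\Gamma)$ stands either for $(u^n,G^n)$, or for $(u,G)$ with $u$ as in Definition \ref{def:sol}, where only (i) is required. Let $\rho_s(z)$ denote $G^n_s[b^n(u^n)](z)$ in the first case and $K_t(x)-P_{t-s}K_s(x)$ in the second. Let $\Lambda=\Lambda(w)$ be the least constant such that $\|\rho_s(z)\|_{4|s}\le\Lambda(t-s)^{3/4}$ almost surely, for all $s<t$ and $x$. Given $s$, define on $(s,1]\times\T$
\[
\bar w=\E_sw,\quad w'=\Gamma_s[\sigma(\bar w)\xi],\quad w''=\Gamma_s[(\nabla\sigma(\bar w)w')\xi],\quad w^\sharp=w-\bar w-w'-w''.
\]
Then $w'$ is conditionally Gaussian and $w''\in\cH^2_s$.

\begin{lemma}\label{lem:exp}
Let $0<t-s\le\ell\le1$. At the point $z$, almost surely,
\begin{equation}\label{exp1}
\|w-\bar w\|_{4|s}\les\ell^{1/4}+\Lambda\ell^{3/4},\qquad\|w-\bar w-w'\|_{4|s}\les\ell^{1/2}+\Lambda\ell^{3/4},
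\end{equation}
with constants independent of $\Lambda$. With constants depending on $\Lambda$,
\begin{equation}\label{exp2}
\|\sigma(w)-\sigma(\bar w)-\nabla\sigma(\bar w)w'\|_{2|s}+\|w''\|_{4|s}\les\ell^{1/2},\qquad\|w^\sharp\|_{2|s}\les\ell^{3/4}.
\end{equation}
If $t-s=\ell_N$, with $N\le N_*$ when $w=u^n$, then the conditional covariance of $w'(z)$ is at least $\lambda^2\ell_N^{1/2}I/4$.
\end{lemma}

\begin{proof}
We have $w-\bar w=\Gamma_s[\sigma(w)\xi]+\rho_s-\E_s\rho_s$. By the conditional Burkholder--Davis--Gundy inequality and \eqref{K1}, the map $g\mapsto\Gamma_s[g\xi]$ gains a factor $\ell^{1/4}$ in the norms $\|\cdot\|_{q|s}$, $q\ge2$. Applying this to $\sigma(w)$ and then to $\sigma(w)-\sigma(\bar w)$ gives \eqref{exp1}. Applying it twice gives the bound on $w''$. Next,
\[
|\sigma(w)-\sigma(\bar w)-\nabla\sigma(\bar w)w'|\les|w-\bar w|^2+|w-\bar w-w'|,
\]
which completes the first bound of \eqref{exp2}. The second follows from
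\[
w^\sharp=\Gamma_s\big[(\sigma(w)-\sigma(\bar w)-\nabla\sigma(\bar w)w')\xi\big]+\rho_s-\E_s\rho_s .
\]
The last claim follows from ellipticity and \eqref{K5}.
\end{proof}

Frequencies above $N_*$ are averaged out in a single step of the scheme.

\begin{lemma}\label{lem:tail}
For $\Gamma\in\{G,G^n\}$ and $p\ge2$, almost surely,
\[
\big\|\Gamma_s[(b^n-S_{N_*}b^n)(u^n)](z)\big\|_{p|s}\les\|b^n\|_\infty\min\{t-s,\,h(t-s)^{1/2}\}.
\]
\end{lemma}

\begin{proof}
Let $r\ge2\tau$ and $k=\lfloor r/\tau\rfloor$. By \eqref{EM}, conditionally on $\cF_{(k-1)\tau}$ the variable $u^n(r,y)$ is Gaussian, with covariance at least $\lambda^2chI$. By \eqref{Nstar} and Lemma \ref{lem:osc} with $m$ large,
\[
|\E_{r-2\tau}(b^n-S_{N_*}b^n)(u^n(r,y))|\les h\|b^n\|_\infty .
\]
Now apply Lemma \ref{lem:mart} with $\ell=2\tau$.
\end{proof}

Let $\tilde u^M$ be the classical mild solution of \eqref{she} with the smooth drift $S_Mb$.

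\begin{lemma}\label{lem:apriori}
We have $\Lambda(u^n)\les1$ and $\Lambda(\tilde u^M)\les1$, uniformly in $n$ and $M$.
\end{lemma}

\begin{proof}
In both cases the drift is bounded, so $\Lambda<\infty$. Let $g^N=(b^n)_N$ for $N\le N_*$ in the first case, and $g^N=b_N$ for $N\le M$ in the second. Then $\|g^N\|_\infty\les N^{1-\delta}$. For $N\ge2$, expand $w$ from the time $r-\ell_N$ and compare $g^N(w)$ with $g^N(\bar w+w')$. Lemmas \ref{lem:osc} and \ref{lem:exp} give
\[
|\E_{r-\ell_N}g^N(w(r,y))|\les N^{-1}+N^{2-\delta}(1+\Lambda)\ell_N^{1/2}\les N^{-\delta/2}(1+\Lambda).
\]
We have $\min\{t-s,\sqrt{(t-s)\ell_N}\}\le(t-s)^{3/4}\ell_N^{1/4}$. So Lemma \ref{lem:mart} and the trivial bound yield, for all $N$,
\[
\|\Gamma_s[g^N(w)](z)\|_{4|s}\les(t-s)^{3/4}\min\{N,\,N^{-\delta/2}(1+\Lambda)\}.
\]
For the scheme, Lemma \ref{lem:tail} and \eqref{b1} bound the remaining part of the drift by a multiple of $\|b^n\|_\infty h^{1/2}(t-s)^{3/4}\les(t-s)^{3/4}$. Summing over $N$ gives $\Lambda\les N_0+N_0^{-\delta/2}(1+\Lambda)$ for every $N_0\ge1$. Choose $N_0$ large.
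\end{proof}

\subsection{The main estimate}
From now on, constants may depend on $\Lambda(u)$.

\begin{lemma}\label{lem:key}
Let $N\ge2$ and $s=t-\ell_N\ge0$. Let $f$ be bounded, with Fourier support in $\{N/2\le|\omega|\le2N\}$. Let $X=\theta u(z)+(1-\theta)u^n(z)$ with $\theta\in[0,1]$. Write $X=\bar X+X'+X''+X^\sharp$ for the same convex combination of the two expansions. Then, for every $Y\in L_2(\Omega)$,
\[
|\E_s[f(X)Y]|\les\|f\|_\infty\big(N^{-2+\delta/4}\|Y\|_{2|s}+R^2_s(Y)\big)
\]
on the event where the conditional covariance of $X'$ is at least $\lambda^2\ell_N^{1/2}I/16$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $\Pi=J^2_sY$ costs at most $\|f\|_\infty R^2_s(Y)$. By Taylor's formula,
\[
f(X)=f(\bar X+X')+\nabla f(\bar X+X')X''+O\big(\|f\|_\infty(N|X^\sharp|+N^2|X''|^2)\big).
\]
By \eqref{exp2} and the Cauchy--Schwarz inequality, the last term contributes at most a multiple of
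\[
\|f\|_\infty(N\ell_N^{3/4}+N^2\ell_N)\|\Pi\|_{2|s}\les\|f\|_\infty N^{-2+\delta/4}\|Y\|_{2|s}.
\]
Conditionally on $\cF_s$, the variables $\Pi$ and $X''\Pi$ have chaos order at most $4$. Moreover $\|X''\Pi\|_{2|s}\les\|\Pi\|_{2|s}$, by the equivalence of moments on a finite sum of chaoses. By Lemma \ref{lem:osc}, the first two terms therefore contribute at most a multiple of $N^{1-m\delta/8}\|f\|_\infty\|Y\|_{2|s}$. Take $m$ large.
\end{proof}

\begin{corollary}\label{cor:av}
Let $g$ be a distribution with bounded frequency blocks, and let $p\ge2$. Let $w=u$, or let $w=u^n$ and $N\le N_*$. Then
\begin{equation}\label{av1}
|\E_{t-\ell_N}g_N(w(z))|\les N^{-2+\delta/4}\|g_N\|_\infty\quad(t\ge\ell_N),
\end{equation}
and
\begin{equation}\label{av2}
\big[G[g_N(w)]\big]_p\les N^{-2+\delta/4}\|g_N\|_\infty .
\end{equation}
For $t>0$, the law of $u(z)$ has a density. If $u$ is a solution, then $K=\sum_NG[b_N(u)]$, the series converges in $[\,\cdot\,]_p$, and
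\begin{equation}\label{uholder}
\|u(z)\|_p\les1,\qquad\|u(z)-u(z')\|_p\les|t-r|^{1/4}+|x-y|^{1/2}.
\end{equation}
\end{corollary}

\begin{proof}
Both bounds are trivial for $N=1$. For $N\ge2$, \eqref{av1} is Lemma \ref{lem:key} with $Y=1$ and $\theta\in\{0,1\}$. Then \eqref{av2} follows from Lemma \ref{lem:mart} with $\ell=\ell_N$.

Let $\mu$ be the law of $u(z)$. By \eqref{av1} and duality, $\|\mu_N\|_{L_1}\les N^{-3/2}$ for large $N$. Hence $\mu=\sum_N\mu_N\in L_1$.

The series for $K$ converges by \eqref{av2} and \eqref{b1}, and its sum is $K$ by Definition \ref{def:sol}(ii). Lemma \ref{lem:holder} now gives \eqref{uholder}.
\end{proof}

\section{Proof of the strong rate}

The following stability lemma will be applied both to the scheme and to \eqref{eqV}. In it, $\Sigma$ takes values in the linear maps from $\R^d$ to $\R^{d\times d}$.

\begin{lemma}\label{lem:stab}
Let $p\ge4$ and $\eps\ge0$. Let $Y$ be a field such that $A(t):=\sup_{r\le t,\,y}\|Y(r,y)\|_p$ is finite and
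\[
Y=\sum_NG[f^N]+G[(\Sigma Y)\xi]+E,
\]
where the sum is finite. Suppose that, for a constant $L_0$ and all $z$ and $s<t$:
\begin{enumerate}[(a)]
\item $|\Sigma|\le L_0$ and $\|\Sigma(z)-\E_s\Sigma(z)\|_{4|s}\le L_0(t-s)^{1/4}$;
\item $\|E(z)\|_p\le\eps$ and $\|R^k_s(E(z))\|_p\le\eps(t-s)^{k/4}$ for $k=1,2$;
\item $|f^N|\le L_0N^{2-\delta}|Y|$, and whenever $N\ge2$ and $s=t-\ell_N\ge0$,
\[
\|\E_sf^N(z)\|_p\le L_0N^{-\delta/2}(A(t)+\eps)+L_0N^{2-\delta}\|R^2_s(Y(z))\|_p .
\]
\end{enumerate}
Then $A(1)\les\eps$ and $[G[f^N]]_p\les N^{-\delta/2}\eps$, with constants depending only on $L_0,p,d,\delta$.
\end{lemma}

\begin{proof}
Let $D_N(T)$ be the seminorm $[G[f^N]]_p$ with times restricted to $[0,T]$. Put $D=\sum_ND_N$, which is finite. Fix $T$ and drop it from the notation. Let $s<t\le T$ and $\ell=t-s$.

By \eqref{Rint} with $k=0$, and by (b),
\[
\|R^1_s(Y(z))\|_p\les\ell^{1/2}D+\ell^{1/4}(A+\eps).
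\]
By (a),
\[
R^1_s(\Sigma Y(z))\les\ell^{1/4}\|Y(z)\|_{4|s}+R^1_s(Y(z)).
\]
Since $p\ge4$, we have $\|\,\|Y(z)\|_{4|s}\|_p\le A$. So \eqref{Rint} with $k=1$ gives
\[
\|R^2_s(Y(z))\|_p\les\ell^{1/2}(A+D+\eps).
\]
Insert this into (c) and apply Lemma \ref{lem:mart} with $\ell=\ell_N$. Since $N^{2-\delta}\ell_N^{1/2}\le N^{-\delta/2}$, we get
\[
D_N\les\min\{N^2A,\ N^{-\delta/2}(A+D+\eps)\}.
\]
Summation gives $D\les M^2A+M^{-\delta/2}(A+D+\eps)$ for every $M$. Taking $M$ large yields $D\les A+\eps$, and hence
\begin{equation}\label{DN}
D_N(T)\les N^{-\delta/2}(A(T)+\eps).
\end{equation}

Return to the equation. Use the pointwise bound in (c) for $N\le M$, and \eqref{DN} for $N>M$. As $A$ is nondecreasing,
\[
A(t)\les\eps+M^2\int_0^tA(r)\,dr+M^{-\delta/2}A(t)+\Big(\int_0^t(t-r)^{-1/2}A(r)^2dr\Big)^{1/2}.
\]
For large $M$ this gives $A(t)^2\les\eps^2+\int_0^t(t-r)^{-1/2}A(r)^2dr$. The singular Gronwall lemma and \eqref{DN} finish the proof.
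\end{proof}

Note that a field $F$ with $F_0=0$ satisfies (b) with $\eps=[F]_p$, because $P_{t-s}F_s$ is $\cF_s$-measurable.

\begin{proposition}\label{prop:rate}
Let Assumption \ref{asn:sigma} and \eqref{b1} hold, and let $u$ be a solution. For $p\ge4$,
\[
\sup_z\|u(z)-u^n(z)\|_p\les\eps_n:=n^{-1/2}+\|b-b^n\|_{C^{-2+\delta/2}}.
\]
Moreover, $f^N:=b_N(u)-b_N(u^n)$ satisfies $[G[f^N]]_p\les N^{-\delta/2}\eps_n$ for $N\le N_*$.
\end{proposition}

\begin{proof}
Put $Y=u-u^n$, $w^\theta=\theta u+(1-\theta)u^n$ and $\Sigma=\int_0^1\nabla\sigma(w^\theta)d\theta$. By \eqref{mildn} and Corollary \ref{cor:av}, $Y$ has bounded moments and
\begin{equation}\label{decomp}
Y=\sum_{N\le N_*}G[f^N]+G[(\Sigma Y)\xi]+F+E^1+E^2,
\end{equation}
where
\begin{align*}
F&=\sum_{N>N_*}G[b_N(u)]+\sum_{N\le N_*}G[(b-b^n)_N(u^n)]-G[(b^n-S_{N_*}b^n)(u^n)],\\
E^1&=\Psi-\Psi^n+(G-G^n)[b^n(u^n)],\\
E^2&=(G-G^n)[\sigma(u^n)\xi].
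\end{align*}
We verify the conditions of Lemma \ref{lem:stab}, with $\eps$ a multiple of $\eps_n$. Condition (a) follows from \eqref{exp1}, since $\nabla\sigma$ is Lipschitz.

\emph{Condition (b).} By \eqref{av2}, Lemma \ref{lem:tail}, \eqref{b1} and \eqref{Nstar},
\begin{equation}\label{Fbound}
[F]_p\les N_*^{-1-3\delta/4}+\|b-b^n\|_{C^{-2+\delta/2}}+h\|b^n\|_\infty\les n^{-1/2-\delta/4}+\|b-b^n\|_{C^{-2+\delta/2}}.
\end{equation}
By \eqref{K2} and \eqref{K4},
\begin{equation}\label{E1bound}
|E^1|\les n^{-1/2-\delta/2},\qquad R^k_s(E^1(z))\les\|b^n\|_\infty h(t-s)^{1/2}\les n^{-1/2}(t-s)^{1/2}.
\end{equation}
By \eqref{K2} we also have $\|(G-G^n)(z,\cdot)\|_{L_2(Q)}\les n^{-1/2}$, so $\|E^2(z)\|_p\les n^{-1/2}$. Lemma \ref{lem:exp} gives $R^{k-1}_s(\sigma(u^n(z')))\les(t-s)^{k/4}$ for $s<r\le t$ and $k=1,2$. Hence \eqref{Rint} yields $R^k_s(E^2(z))\les n^{-1/2}(t-s)^{k/4}$.

\emph{Condition (c).} We have $f^N=\int_0^1\nabla b_N(w^\theta)Y\,d\theta$ and $\|\nabla b_N\|_\infty\les N^{2-\delta}$, which gives the pointwise bound. Let $2\le N\le N_*$ and $s=t-\ell_N\ge0$. Consider the $\cF_s$-measurable variable
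\[
\Theta=\big\|G(z,\cdot)\sigma(\E_su)-G^n(z,\cdot)\sigma(\E_su^n)\big\|_{L_2((s,t)\times\T)}.
\]
By \eqref{K1} and \eqref{K2}, $\|\Theta\|_p\les n^{-1/2}+A(t)$.

On the event $\{\Theta\le\lambda\ell_N^{1/4}/4\}$, the last claim of Lemma \ref{lem:exp} and the triangle inequality show that the covariance condition of Lemma \ref{lem:key} holds for every $\theta$. On this event, therefore,
\[
|\E_sf^N(z)|\les N^{-\delta/2}\|Y(z)\|_{2|s}+N^{2-\delta}R^2_s(Y(z)).
\]
On the complement we have $1\les\ell_N^{-1/4}\Theta\le N\Theta$. Applying \eqref{av1} to $b_N(u)$ and $b_N(u^n)$ separately gives
\[
|\E_sf^N(z)|\les N^{-1-\delta/2}\les N^{-\delta/2}\Theta .
\]
Taking $L_p$-norms proves (c), and Lemma \ref{lem:stab} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Proposition \ref{prop:rate} and \eqref{b2}, every solution is the limit of $u^n$. This proves uniqueness.

For existence, apply Proposition \ref{prop:rate} to the drift $S_Mb$ and its solution $\tilde u^M$. By Lemma \ref{lem:apriori} the constant is uniform in $M$, so
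\[
\sup_z\|\tilde u^M(z)-u^n(z)\|_p\les n^{-1/2}+\|S_Mb-b^n\|_{C^{-2+\delta/2}}.
\]
Since $S_Mb\to b$ in $C^{-2+\delta/2}$, the fields $\tilde u^M$ form a Cauchy sequence in $L_p(\Omega)$, uniformly in $z$. The limit $u$ satisfies the asserted error bound. By \eqref{uholder} for $\tilde u^M$, it has a continuous version.

The drift terms $K^M=G[S_Mb(\tilde u^M)]$ converge in the same sense to $K=u-\Psi-G[\sigma(u)\xi]$. Condition (i) of Definition \ref{def:sol} follows from Lemma \ref{lem:apriori} and the conditional Fatou lemma. By \eqref{av2}, for $M'\le M$,
\[
\|K^M(z)-G[S_{M'}b(\tilde u^M)](z)\|_p\les1/M'.
\]
Letting $M\to\infty$ and then $M'\to\infty$ gives (ii).

Finally, let $b$ be bounded. Then $S_Mb\to b$ boundedly and almost everywhere. If $u$ satisfies (i), the variables $u(z)$ with $t>0$ have densities, so $G[S_Mb(u)](z)\to G[b(u)](z)$ in $L_1(\Omega)$. Every mild solution satisfies (i). Hence the two notions of solution coincide.
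\end{proof}

\section{Proof of the central limit theorem}

Assumptions \ref{asn:sigma} and \ref{asn:b} are now in force. Put $k^n=\sqrt n(G-G^n)$, so that $\eta^n=k^n[\xi]$. By Lemma \ref{lem:kernel}, uniformly in $z$,
\begin{equation}\label{kn}
\begin{gathered}
\int_Q|k^n(z,z')|^2dz'\les1,\qquad\int_Q|k^n(z,z')|\,dz'\les h^{1/2},\\
\int_{\{r<t-h\}}|k^n(z,z')|^2dz'+\int_Q|k^n(z,z')|^2|x-y|\,dz'\les h^{1/2}.
\end{gathered}
\end{equation}
Thus $\eta^n$ has bounded moments of all orders, and the $L_2$-mass of $k^n(z,\cdot)$ concentrates at $z$. In particular, the covariance of $\eta^n$ at two points whose distance stays bounded below tends to zero.

\begin{lemma}\label{lem:eta}
Let $p\ge2$, let $\phi$ be bounded and measurable on $Q$, and let $g$ be bounded and Lipschitz on $\R^d$. As $n\to\infty$:
\begin{enumerate}[(i)]
\item $\int_Q\phi\,\eta^n\otimes\eta^n\,dz\to\gamma_1^2I\int_Q\phi\,dz$ in $L_2(\Omega)$;
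\item $\big[G[g(u)\eta^n]\big]_p\to0$, and $\int_Q\phi\,g(u)\eta^n\,dz\to0$ in $L_p(\Omega)$;
\item $\sup_z\|\sqrt nE^2(z)-\sigma(u(z))\eta^n(z)\|_p\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The expectations converge by \eqref{K6} and the periodicity of $v$. The variances tend to zero by Wick's formula, the decay of covariances and dominated convergence.

(ii) Replace $g(u(r,y))$ by $g(u(r-h,y))$. By \eqref{uholder} and \eqref{kn},
\[
\|\E_{r-h}[g(u(r,y))\eta^n(r,y)]\|_p\les h^{1/4}+\|\E_{r-h}\eta^n(r,y)\|_p\les h^{1/4}.
\]
Apply Lemma \ref{lem:mart} with $\ell=h$.

(iii) Let $s=(t-h)\vee0$. By \eqref{kn}, the noise before time $s$ contributes $O(h^{1/4})$ in $L_p(\Omega)$ to both $\sqrt nE^2(z)$ and $\eta^n(z)$. For $s\le r\le t$, Theorem \ref{thm:rate} and \eqref{uholder} give
\[
\|\sigma(u^n(z'))-\sigma(u(s,x))\|_p\les h^{1/4}+|x-y|^{1/2}.
\]
So the Burkholder--Davis--Gundy inequality and \eqref{kn} yield $\|\sqrt nE^2(z)-\sigma(u(s,x))\eta^n(z)\|_p\les h^{1/4}$. Finally, $\|\sigma(u(s,x))-\sigma(u(z))\|_{2p}\les h^{1/4}$.
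\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:V} and \ref{thm:clt}]
\emph{Step 1: uniqueness for the limit equation.} Let $V$ be a solution of \eqref{eqV}, with $H$ as in Definition \ref{def:V}. The field $Y=V-\tilde V^M$ satisfies
\[
Y=\sum_{N\le M}G[\nabla b_N(u)Y]+G[(\nabla\sigma(u)Y)\xi]+F^M,\qquad F^M=H-G[\nabla S_Mb(u)V].
\]
Lemma \ref{lem:stab} applies with $p=4$, $\eps=[F^M]_4$ and $L_0$ independent of $M$. Indeed, (a) follows from \eqref{exp1}, and (c) follows from Lemma \ref{lem:key} with $\theta=1$. Therefore
\[
\sup_z\|V(z)-\tilde V^M(z)\|_4\les[F^M]_4\to0.
\]
Both $u$ and $\tilde V^M$ are measurable functions of $(\xi,W)$ that do not depend on the probability space. This proves all of Theorem \ref{thm:V} except existence, which follows from Step 5.

\emph{Step 2: expansion and tightness.} From now on $Y=u-u^n$. With the notation of \eqref{decomp}, put
\[
H^n=\sqrt n\sum_{N\le N_*}G[f^N],\qquad V^n=H^n+\sqrt n\,G[(\sigma(u)-\sigma(u^n))\xi].
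\]
Then $\sqrt nY-V^n=\sqrt n(F+E^1+E^2)$. So \eqref{expansion} follows from \eqref{Fbound}, \eqref{b2}, \eqref{E1bound} and Lemma \ref{lem:eta}(iii).

By Proposition \ref{prop:rate}, $[H^n]_p\les1$ and $\sup_z\|\sqrt nY(z)\|_p\les1$ for all $p$. By Lemma \ref{lem:holder}, the fields $H^n$ and $V^n$ satisfy the bounds \eqref{uholder}, uniformly in $n$. The integrals of $W^n$ over rectangles are $1/2$-H\"older in every $L_p(\Omega)$, also uniformly in $n$. By Kolmogorov's criterion, the laws of
\[
\big(u,V^n,H^n,\xi,W^n,(\eta^n(z^n_i))_{i\le m}\big)
\]
are tight. Let $(u,V,H,\xi,W,(\gamma_0\cN_i)_{i\le m})$ be a limit in law along a subsequence, realised on a new probability space. By Fatou's lemma, $V$ and $H$ also satisfy \eqref{uholder}.

\emph{Step 3: linearisation.} For a fixed $g\in C^2$, Taylor's formula, Theorem \ref{thm:rate} and \eqref{expansion} give
\begin{equation}\label{lin}
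\sup_z\big\|\sqrt n(g(u)-g(u^n))-\nabla g(u)(V^n+\sigma(u)\eta^n)\big\|_p\to0.
\end{equation}
With $g=\sigma$, this shows that
\begin{equation}\label{lin1}
V^n-H^n-G[(\nabla\sigma(u)V^n)\xi]-\gamma_1G[(\nabla\sigma\,\sigma)(u)W^n]\to0
\end{equation}
in $L_2(\Omega)$ at each point. Next take $g=S_Mb$ with $M$ fixed. The term containing $\eta^n$ disappears by Lemma \ref{lem:eta}(ii), and the frequencies above $M$ are controlled by Proposition \ref{prop:rate}. Hence
\begin{equation}\label{lin2}
\limsup_{n\to\infty}\big[H^n-G[\nabla S_Mb(u)V^n]\big]_4\les M^{-\delta/2}.
\end{equation}

\emph{Step 4: the limiting noises.} Let $\phi:Q\to\R^d$ and $\varphi:Q\to\R^{d\times d}$ be step functions, constant on finitely many rectangles. Consider the continuous martingale
\[
Z^n_t=\int_{(0,t)\times\T}\big(\phi\cdot\xi(dz')+\varphi:W^n(dz')\big).
\]
By Lemma \ref{lem:eta}(i) and (ii), in $L_2(\Omega)$,
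\[
\langle Z^n\rangle_t=\int_{(0,t)\times\T}|\phi+\gamma_1^{-1}\varphi^*\eta^n|^2dz'\to\int_{(0,t)\times\T}(|\phi|^2+|\varphi|^2)\,dz'.
\]
All moments are bounded. So the martingale identities for $Z^n$ and $(Z^n)^2-\langle Z^n\rangle$, tested against bounded continuous functions of the past, pass to the limit. By L\'evy's characterisation, $(\xi,W)$ is a white noise with respect to the augmented filtration generated by $(u,V,H,\xi,W)$.

The law of $(u,\xi)$ does not depend on $n$. Hence, on the new space too, $u$ is the limit of the schemes driven by $\xi$. By Theorem \ref{thm:rate}, it is the solution of \eqref{she} there.

Now let $a_1,\dots,a_m\in\R^d$, and add to $Z^n$ the martingale
\[
t\mapsto\sum_i\int_{(0,t)\times\T}k^n(z^n_i,z')\,a_i\cdot\xi(dz').
\]
Its terminal value is $\sum_ia_i\cdot\eta^n(z_i^n)$. By the $L_1$-bound in \eqref{kn}, its covariation with $Z^n$ is $O(h^{1/2})$ in $L_1(\Omega)$. By \eqref{K6} and the decay of covariances, its terminal quadratic variation tends to $\gamma_0^2\sum_i|a_i|^2$. So the terminal quadratic variation of the sum converges in probability to the constant
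\[
\int_Q(|\phi|^2+|\varphi|^2)\,dz+\gamma_0^2\sum_i|a_i|^2 .
\]
By the martingale central limit theorem, the terminal value is asymptotically centred Gaussian with this variance. Thus the $\cN_i$ are independent standard Gaussian vectors, independent of $(\xi,W)$.

\emph{Step 5: identification of $V$.} Fix $z$ and divide $Q$ into squares of side $1/j$. In the two stochastic integrals in \eqref{lin1}, replace $G(z,\cdot)$ by its average over each square. Replace $u$ and $V^n$ by their values at a corner of the square with the smallest time coordinate. The resulting error tends to zero in $L_2(\Omega)$ as $j\to\infty$, uniformly in $n$. This follows from It\^o's isometry, the H\"older bounds and the moment bounds on $\eta^n$. The same approximation is valid for the limiting objects. The approximating sums are continuous functions of $(u,V^n,\xi,W^n)$, so \eqref{lin1} yields
\[
V-H=G[(\nabla\sigma(u)V)\xi]+\gamma_1G[(\nabla\sigma\,\sigma)(u)W].
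\]
Each increment appearing in \eqref{lin2} is a continuous function of $(u,V^n,H^n)$. By Fatou's lemma,
\[
\big[H-G[\nabla S_Mb(u)V]\big]_4\les M^{-\delta/2}.
\]
Hence $V$ solves \eqref{eqV}, which completes the proof of Theorem \ref{thm:V}.

By Step 1, $(u,V)$ is a fixed measurable function of $(\xi,W)$. Together with Step 4, this determines the law of the limit, so the whole sequence converges. Finally, \eqref{pointwise} follows from \eqref{expansion}, and \eqref{tested} follows from \eqref{expansion} and Lemma \ref{lem:eta}(ii).
\end{proof}

\appendix
\section{Auxiliary estimates}

\begin{lemma}\label{lem:kernel}
Let $\Gamma\in\{G,G^n\}$ and $0\le r<t\le1$. With all kernels evaluated at $(z,z')$,
\begin{gather}
\Gamma\ge0,\qquad\int_\T\Gamma\,dy\le1,\qquad\int_\T\Gamma^2dy\les(t-r)^{-1/2},\label{K1}\\
\int_\T|G-G^n|\,dy\les\frac h{(t-r)^{1/2}},\qquad\int_\T|G-G^n|^2dy\les\frac1{(t-r)^{1/2}}\wedge\frac{h^2}{(t-r)^{3/2}},\label{K2}\\
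\int_Q|G-G^n|^2|x-y|\,dz'\les h^2\log n,\qquad|\Psi(z)-\Psi^n(z)|\les h^{1/2+\delta}.\label{K4}
\end{gather}
There is $C_*=C_*(c)$ such that, for $0<\ell\le t$,
\begin{equation}\label{K5}
\|\Gamma(z,\cdot)\|_{L_2((t-\ell,t)\times\T)}\ge\ell^{1/4}/2,
\end{equation}
provided that $\ell\ge C_*h^2$ when $\Gamma=G^n$. Finally, $v$ is bounded and
\begin{equation}\label{K6}
\Big|n\int_Q|G-G^n|^2dz'-v(n^2t,nx)\Big|\les h^{1/2}\qquad\text{for }t\ge h.
\end{equation}
\end{lemma}

\begin{proof}
The walk has bounded steps, mean zero, variance $2c$ and maximal span one. The non-uniform local limit theorem \cite[Chapter VII, Theorem 16]{Pe} gives
\[
|\pi_k(m)-\mathsf p_{ck}(m)|\les k^{-1}(1+|m|/\sqrt k)^{-3},\qquad k\ge1,\ m\in\Z.
\]
Put $\varphi_a(x)=a^{-1/2}(1+|x|/\sqrt a)^{-3}$. Rescale, and use the bounds on the first derivatives of $\mathsf p$. For $k\ge1$ and $a\ge\tau$ with $|k\tau-a|\le2\tau$, and for $x,y\in\R$, we obtain
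\begin{equation}\label{llt}
\big|h^{-1}\pi_k(\lfloor x/h\rfloor-\lfloor y/h\rfloor)-\mathsf p_a(x-y)\big|\les ha^{-1/2}\varphi_a(x-y).
\end{equation}
For $a\le1$, the periodisation of $\varphi_a$ is bounded by a multiple of $\varphi_a$ evaluated at the distance on $\T$. Hence $G\les\varphi_{t-r}(x-y)$, and
\[
|G-G^n|\les h(t-r)^{-1/2}\varphi_{t-r}(x-y)\qquad\text{if }t-r\ge2\tau.
\]
If $t-r<2\tau$, then $G^n\le h^{-1}\mathbf 1_{|x-y|\le2h}$. Integrating these bounds proves \eqref{K1}, \eqref{K2} and the first part of \eqref{K4}.

The bound on $\Psi-\Psi^n$ is immediate for $t<\tau$. For $t\ge\tau$, use \eqref{llt} with $a=t$ and $k=\lfloor t/\tau\rfloor$. Both kernels have mass one, so we may subtract $\psi(x)$ from $\psi$. This gives
\[
|\Psi-\Psi^n|\les h^{1/2+\delta}+ht^{-1/4+\delta/2}\les h^{1/2+\delta}.
\]

We have $\int_\T G^2dy\ge(8\pi(t-r))^{-1/2}$. So for $\Gamma=G$ the norm in \eqref{K5} is at least $(2\pi)^{-1/4}\ell^{1/4}$, and $(2\pi)^{-1/4}>1/2$. By \eqref{K2}, the norm for $G^n$ differs from it by $O(h^{1/2})$. This proves \eqref{K5}.

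The same bounds on the line, with $h=1$, show that $v$ is bounded. By scaling, $v(n^2t,nx)$ is $n$ times the squared $L_2(\R^2)$-distance between the two kernels before periodisation. Times with $t-r>h$ contribute $O(h^{1/2})$ to each term in \eqref{K6}. For $t-r\le h$ and $|x-y|\ge1/2$, the difference of the unperiodised kernels is $O(h^{3/2}|x-y|^{-3})$. Periodisation therefore changes the remaining contribution by $O(h)$, which proves \eqref{K6}.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $p\ge2$. Let $F$ be a field with $F_0=0$ and $[F]_p\le1$, or let $F=G[g\xi]$ with $\sup_z\|g(z)\|_p\le1$. Then
\[
\|F(z)-F(z')\|_p\les|t-r|^{1/4}+|x-y|^{1/2}.
\]
\end{lemma}

\begin{proof}
The second case is the standard estimate for stochastic convolutions \cite[Chapter 3]{Wa}. In the first case, put $t_j=t(1-2^{-j})$ and $a_j=t2^{-j-1}$. Then
\[
F_t=\sum_{j\ge0}P_{a_j}\big(F_{t_{j+1}}-P_{a_j}F_{t_j}\big).
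\]
The $L_1$-distance between the kernels of $P_a$ at $x$ and at $y$ is $\les a^{-1/4}|x-y|^{1/2}$. Hence
\[
\|F_t(x)-F_t(y)\|_p\les|x-y|^{1/2}\sum_ja_j^{1/4}\les|x-y|^{1/2}.
\]
For $r<t$, write $F_t-F_r=(F_t-P_{t-r}F_r)+(P_{t-r}-I)F_r$ and use this spatial bound on the second term.
\end{proof}

\end{document}
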